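\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{example}[proposition]{Example}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\Tor}{\operatorname{Tor}}

\begin{document}

\title{The homotopy type of anchored configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a space $X$ with a finite set $K$ of marked points, Kozlov's anchored configuration space consists of the $n$-tuples in $X$ that occupy at least $q$ points of $K$. Kozlov found its homotopy type for trees with $q=|K|$, and its homology for circles. Using discrete Morse theory, we find the homotopy type for every finite connected complex $X$ and every $q$. For a graph, the answer is a skeleton of a product of bouquets of circles, wedged with an explicit number of spheres. This determines all higher topological complexities.
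\end{abstract}

\section{Introduction and main result}

Let $X$ be a space and let $K\subseteq X$ be a set of $k$ points, called \emph{anchors}. For $1\leq q\leq k$, the \emph{anchored configuration space} of $n$ labelled particles is
$$\Sigma(X,K,n,q)=\{(x_1,\ldots,x_n)\in X^n\colon |K\cap\{x_1,\ldots,x_n\}|\geq q\}.$$
Particles may collide, but enough anchors have to remain occupied. These spaces were introduced by Kozlov \cite{Ko1,Ko2,Ko3} as models for logistics: $X$ is a transport network, the particles are resources, and at least $q$ of the sites in $K$ must be supplied at every moment of a redistribution.

\smallskip
Their topology has been studied one graph at a time. When $X$ is a tree and $q=k$, one gets the Stirling complexes, which are wedges of spheres up to homotopy \cite{Ko1}. For a circle with two anchors, the homology was computed in \cite{Ko2}, and Hoekstra-Mendoza \cite{HM} described the cup products and used them to bound the higher topological complexity. The homology for a circle with arbitrary $k$ and $q$ was obtained in \cite{Ko3}, together with the Euler characteristic for every connected graph that is not a tree. A variant with groups of non-colliding particles is considered in \cite{RS}. These works leave open the topology of $\Sigma(X,K,n,q)$ for a general graph. To our knowledge, the homotopy type has not been determined even for the circle.

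\smallskip
Theorem \ref{main} below solves this problem for all connected graphs, and in fact for all finite connected complexes. It also allows more general requirements on the anchors. Write $[n]=\{1,\ldots,n\}$ and $\N=\{0,1,2,\ldots\}$. Order $\N^K$ coordinatewise, let $\varepsilon_v$ be the unit vector at $v\in K$, and let $|u|$ be the sum of the coordinates of $u$. The \emph{occupancy} $\eta(x)\in\N^K$ of $x\in X^n$ records the number of particles at each anchor.

\begin{definition}\label{rule}
A \emph{supply rule} of degree $q\geq1$ is a non-empty set $\B\subseteq\N^K$ with $|u|=q$ for all $u\in\B$. Its configuration space is
$$\Sigma(X,n;\B)=\{x\in X^n\colon \eta(x)\geq u\text{ for some }u\in\B\}.$$
The rule is \emph{shellable} if its elements can be listed as $u_1,\ldots,u_s$ so that, whenever $i<j$, there are $v\in K$ and $l<j$ with
$$u_i(v)>u_j(v)\qquad\text{and}\qquad u_j+\varepsilon_v\geq u_l.$$
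\end{definition}

In algebraic terms, shellability says that the monomial ideal with exponent vectors $\B$ has linear quotients in the sense of Herzog and Takayama \cite{HT}. For instance, given $c\in\N^K$ and $1\leq q\leq|c|$, the rule $\{u\leq c\colon |u|=q\}$ is shellable. To see this, list it in decreasing lexicographic order. For $i<j$, let $v$ be the first coordinate where $u_i$ and $u_j$ differ, and let $w$ be a later one with $u_j(w)>u_i(w)$. Then $u_i(v)>u_j(v)$, and $u_j+\varepsilon_v-\varepsilon_w$ belongs to the rule and precedes $u_j$. The choice $c=(1,\ldots,1)$ gives $\Sigma(X,K,n,q)$, while $q=|c|$ asks for at least $c(v)$ particles at each anchor $v$.

\smallskip
We now describe the answer. Fix $n\geq q$ and put $d=n-q$. For $m\geq q$, set
\begin{equation}\label{bm}
b(m)=(-1)^{m-q}\Bigl(-1+\sum_{\alpha}\frac{m!\,(1-k)^{m-|\alpha|}}{(m-|\alpha|)!\,\prod_{v\in K}\alpha(v)!}\Bigr),
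\end{equation}
where $0^0=1$ and the sum runs over the $\alpha\in\N^K$ with $|\alpha|\leq m$ and $\alpha\geq u$ for some $u\in\B$. We shall see that $b(m)\geq0$ for a shellable rule. For $J\subseteq[n]$ with $|J|\leq d$, let $(S_J,*)$ be a wedge of $b(n-|J|)$ spheres of dimension $d-|J|$. For a based space $(X,o)$, let $X^J\subseteq X^n$ consist of the tuples whose coordinates outside $J$ equal $o$, and put
$$\partial X^J=\bigcup_{I\subsetneq J}X^I,\qquad W_d(X)=\bigcup_{|J|\leq d}X^J.$$
Finally, let
$$M(X)=\Bigl(W_d(X)\sqcup\coprod_{|J|\leq d}X^J\times S_J\Bigr)\Big/\sim,$$
where $(x,z)\in X^J\times S_J$ is identified with $x\in W_d(X)$ whenever $x\in\partial X^J$ or $z=*$.

\begin{theorem}[Homotopy type of anchored configuration spaces]\label{main}
Let $X$ be a finite connected CW complex, let $K$ be a set of vertices of $X$, and choose $o\in K$. For every shellable rule $\B$ of degree $q$ and every $n\geq q$,
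$$\Sigma(X,n;\B)\simeq M(X).$$
\end{theorem}

For graphs the model splits.

\begin{corollary}\label{graphs}
In Theorem \ref{main}, let $X=G$ be a graph with first Betti number $\beta$, and let $R$ be a bouquet of $\beta$ circles. Then
$$\Sigma(G,n;\B)\simeq (R^n)^{(d)}\vee\bigvee_{N}S^d,\qquad N=\sum_{j=0}^d\binom nj\beta^j\,b(n-j),$$
where $(R^n)^{(d)}$ is the $d$-skeleton of the product cell structure. In particular, the homology is torsion-free and, for $d\geq2$, the fundamental group is a product of $n$ free groups of rank $\beta$.
\end{corollary}

\begin{example}{\em
When all $k$ anchors have to be occupied, inclusion-exclusion turns (\ref{bm}) into $b(m)=\sum_{s=2}^k(-1)^{k-s}\binom ks(s-1)^m$. So, for a circle with two anchors, we get the $(n-2)$-skeleton of the $n$-torus wedged with $2^n-n-1$ spheres of dimension $n-2$.
}\end{example}

We also obtain the higher topological complexity $\TC_r$, normalized so that it vanishes on contractible spaces. Trees give wedges of spheres, for which the values are well known. For the remaining graphs we prove:

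\begin{theorem}\label{tc}
In Corollary \ref{graphs}, assume $d\geq1$. Then, for all $r\geq2$,
$$\TC_r(\Sigma(G,n;\B))=\begin{cases}\min\{rd,(r-1)n\},&\text{if }\beta=1;\\ rd,&\text{if }\beta\geq2.\end{cases}$$
\end{theorem}

Some hypothesis on the rule is needed. For $\B=\{\varepsilon_1+\varepsilon_2,\varepsilon_3+\varepsilon_4\}$ and $n=3$, the space $\Sigma(X,3;\B)$ is disconnected although $d=1$. At the level of rational homology we identify the exact hypothesis: the monomial ideal of $\B$ must have a linear resolution (Theorem \ref{linear}).

\smallskip
Our passage from trees to general complexes is modelled on the wedge lemma of Ziegler and \v Zivaljevi\'c \cite{ZZ} and on the fat wedge filtration of polyhedral products \cite{IK}. For trees we use a discrete gradient field. It moves one particle between an anchor and an assigned edge, as do the involutions in Kozlov's computation of the Euler characteristic \cite{Ko3}.

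\section{Reduction to a star}

In this section the rule $\B$ is arbitrary unless stated otherwise. Let $T$ be the star with vertex set $K$, center $o$, and an edge $e_v$ joining $o$ to each $v\neq o$. In the wedge $X\vee T$, formed at $o$, we take the vertices of $T$ as the anchors.

\begin{lemma}\label{wedge}
We have $\Sigma(X,n;\B)\simeq\Sigma(X\vee T,n;\B)$. Moreover, this homotopy type does not change when $X$ is replaced in $X\vee T$ by a based homotopy equivalent complex.
\end{lemma}
\begin{proof}
A map that fixes the anchors can only increase occupancy when applied coordinatewise. Hence maps and homotopies relative to $K$ induce maps and homotopies of configuration spaces, which gives the second assertion. Now map $X\vee T$ to $X$ by the identity on $X$, and by a path from $o$ to $v$ on each $e_v$. This is a homotopy equivalence matching the two copies of $K$. Both copies are subcomplexes, so it is a homotopy equivalence relative to $K$ by \cite[Proposition 0.19]{Hat}.
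\end{proof}

Put $F(m)=\Sigma(T,m;\B)$. A cell of $T^m$ is a tuple $\sigma=(\sigma_1,\ldots,\sigma_m)$ of vertices and edges. Occupancy takes a constant value $\eta(\sigma)$ on the open cell, it increases on passing to faces, and
\begin{equation}\label{dim}
\dim\sigma=m-|\eta(\sigma)|.
\end{equation}
Thus $F(m)$ is a subcomplex of $T^m$ of dimension at most $m-q$. Since $T$ has $k-1$ edges, the sum in (\ref{bm}) is the Euler characteristic of $F(m)$.

\smallskip
Everything else depends on the following result, whose proof occupies Sections \ref{secrank}--\ref{secacyc}.

\begin{theorem}[Anchored configurations on a star]\label{star}
If $\B$ is shellable and $m\geq q$, then $F(m)$ is non-empty and $(m-q-1)$-connected. Consequently it is homotopy equivalent to a wedge of $b(m)$ spheres of dimension $m-q$.
\end{theorem}

For $J\subseteq[n]$ with $|J|\leq d$, let $F_J\subseteq T^n$ consist of the tuples whose coordinates in $J$ equal $o$, and whose other coordinates satisfy the rule by themselves. Then
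\begin{equation}\label{nested}
F_J\cong F(n-|J|),\qquad\text{and}\qquad F_J\subseteq F_I\ \text{ for } I\subseteq J.
\end{equation}
View $X\vee T$ inside $X\times T$, so that $\Sigma:=\Sigma(X\vee T,n;\B)$ lies in $X^n\times T^n$. The \emph{support} of $(x,y)\in(X\vee T)^n$ is $\{i\colon x_i\neq o\}$. Particles in the support occupy no anchor. So a point with support $J$ lies in $\Sigma$ exactly when $|J|\leq d$ and $y\in F_J$. In view of (\ref{nested}),
$$\Sigma=\bigcup_{|J|\leq d}X^J\times F_J.$$
Let $\Sigma_j\subseteq\Sigma$ consist of the points whose support has at most $j$ elements. Then $\Sigma_0=F_\varnothing$ and $\Sigma_d=\Sigma$. Furthermore, $\Sigma_j$ is obtained from $\Sigma_{j-1}$ by attaching $X^J\times F_J$ along $\partial X^J\times F_J$ for each $J$ of size $j$.

The homology can already be read off, in the manner of the splitting of polyhedral products in \cite{BBCG}. Write $X^{\wedge j}$ for the $j$-fold smash power, with $X^{\wedge0}=S^0$.

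\begin{corollary}\label{homology}
For a shellable rule,
\begin{equation}\label{formula}
H_i(\Sigma(X,n;\B))\cong\bigoplus_{j=0}^d\Bigl(\widetilde H_i(X^{\wedge j})\oplus\widetilde H_{i-d+j}(X^{\wedge j})^{\oplus b(n-j)}\Bigr)^{\oplus\binom nj}.
\end{equation}
For an arbitrary rule, (\ref{formula}) holds with rational coefficients for all $X$ and all $n\geq q$ if and only if
\begin{equation}\label{vanish}
\widetilde H_i(F(m);\Q)=0\quad\text{whenever } m\geq q\text{ and } i<m-q.
\end{equation}
\end{corollary}
\begin{proof}
By Lemma \ref{wedge} we may work with $X\vee T$ and assume that $o$ is the only vertex of $X$. The cells of positive dimension then span a subcomplex $\widetilde C$ of the cellular chain complex of $X$. Sorting the cells of $\Sigma$ by support gives
$$C_*(\Sigma)\cong\bigoplus_{|J|\leq d}\widetilde C^{\otimes|J|}\otimes C_*(F_J).$$
Now (\ref{formula}) follows from Theorem \ref{star}. Its rational version follows from (\ref{vanish}), since the Euler characteristic determines the only remaining reduced Betti number of $F(m)$. Conversely, (\ref{formula}) with $X=T$ gives (\ref{vanish}).
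\end{proof}

\section{The comparison map}

Assume that $\B$ is shellable. By Theorem \ref{star}, $F_I$ is non-empty and $(d-|I|-1)$-connected. We use this in the following form:
\begin{equation}\label{extend}
\text{a map $\partial D^p\to F_I$ extends over $D^p$ whenever $0\leq p\leq d-|I|$.}
\end{equation}

Base the interval $[0,1]$ at $0$, so that $P:=W_d([0,1])$ is the cubical complex of points of $[0,1]^n$ with at most $d$ non-zero coordinates. For $t\in P$ put $I(t)=\{i\colon t_i=1\}$. Let $1_J$ be the vertex of $P$ with $I(1_J)=J$.

\begin{lemma}\label{sections}
There are maps $\psi\colon P\to T^n$ and $\varphi_J\colon[0,1]^J\times S_J\to T^n$, for $|J|\leq d$, such that:
\begin{itemize}
\item[(a)] $\psi(t)$ and $\varphi_J(t,z)$ lie in $F_{I(t)}$;
\item[(b)] $\varphi_J(t,z)=\psi(t)$ if $z=*$, or if $t_i=0$ for some $i\in J$;
\item[(c)] the map $h_J=\varphi_J(1_J,-)\colon S_J\to F_J$ is a homotopy equivalence.
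\end{itemize}
\end{lemma}
\begin{proof}
We construct $\psi$ by induction over the skeleta of $P$. On an open face, $I(t)$ has a constant value $I$, and the face has dimension at most $d-|I|$. On its boundary we have $I(t)\supseteq I$, so the boundary is already mapped into $F_I$, by (\ref{nested}). Extend over the face inside $F_I$ using (\ref{extend}).

Next use Theorem \ref{star} to choose a homotopy equivalence $h_J\colon S_J\to F_J$ with $h_J(*)=\psi(1_J)$. Conditions (b) and (c) define $\varphi_J$ on a subcomplex of $[0,1]^J\times S_J$, and (a) holds there. Each remaining open cell is the product of a cell of $S_J$ of dimension $d-|J|$ with a face
$$\{t\colon t_i=1\text{ for }i\in I,\ \ 0<t_i<1\text{ for }i\in J\setminus I\},\qquad I\subsetneq J.$$
This product has dimension $d-|I|$. Proceeding by dimension, we find as before that its boundary is mapped into $F_I$, and (\ref{extend}) applies.
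\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Z$ be obtained from $X$ by attaching the whisker $[0,1]$, with $1$ identified with $o$, and base $Z$ at $0$. Let $c\colon Z\to X$ collapse the whisker, and let $t\colon Z\to[0,1]$ collapse $X$. We use the same letters for the coordinatewise maps. The construction $M(-)$ takes based maps to maps and based homotopies to homotopies, so $M(Z)\simeq M(X)$. By Lemma \ref{wedge}, it suffices to show that $M(Z)\simeq\Sigma$.

Define $\Phi\colon M(Z)\to X^n\times T^n$ by
$$\Phi(x)=\bigl(c(x),\psi(t(x))\bigr)\ \text{ on } W_d(Z),\qquad \Phi(x,z)=\bigl(c(x),\varphi_J(t(x),z)\bigr)\ \text{ on } Z^J\times S_J.$$
This is well defined by Lemma \ref{sections}(b). With $I=I(t(x))$, we have $c(x)\in X^I$, and the second component lies in $F_I$ by (a). So $\Phi$ takes values in $\Sigma$.

Let $M_j\subseteq M(Z)$ be the image of the pieces $Z^J\times S_J$ with $|J|\leq j$. Then $\Phi(M_j)\subseteq\Sigma_j$ and $M_d=M(Z)$. We show by induction that $\Phi\colon M_j\to\Sigma_j$ is a homotopy equivalence. For $j=0$ this map is $h_\varnothing$.

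Let $j\geq1$. The space $M_j$ is obtained from $M_{j-1}$ by attaching $Z^J\times S_J$ along $\partial Z^J\times S_J$ for each $J$ of size $j$. Let $N_J\subseteq Z^J$ consist of the tuples with $x_i\in[0,1]$ for some $i\in J$. Extend the linear contraction of the whisker onto $0$ to a homotopy of $Z$ starting at the identity. Applied coordinatewise, this homotopy preserves both $N_J$ and $\partial Z^J$, and its final map sends $N_J$ into $\partial Z^J$. Hence the subcomplex $\partial Z^J$ is a strong deformation retract of $N_J$. It follows that $M_{j-1}$ is a strong deformation retract of
$$M'=M_{j-1}\cup\bigcup_{|J|=j}N_J\times S_J\subseteq M_j.$$
For $x\in N_J$, at most $j-1$ coordinates of $c(x)$ differ from $o$. So $\Phi(M')\subseteq\Sigma_{j-1}$, and $\Phi\colon M'\to\Sigma_{j-1}$ is a homotopy equivalence by induction.

The tuples of $Z^J$ whose coordinates in $J$ all lie in $X$ form a copy of $X^J$. This copy and $N_J$ cover $Z^J$, and they meet in $\partial X^J$. Thus $M_j$ is obtained from $M'$ by attaching $X^J\times S_J$ along $\partial X^J\times S_J$ for each $J$ of size $j$. On these pieces $\Phi$ is the homotopy equivalence of pairs
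$$\mathrm{id}\times h_J\colon(X^J,\partial X^J)\times S_J\longrightarrow(X^J,\partial X^J)\times F_J.$$
A map between pushouts along cofibrations that is a homotopy equivalence on each of the three constituent spaces is a homotopy equivalence \cite[7.5.7]{Br}. This completes the induction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{graphs}]
We have $M(G)\simeq M(R)$ and $W_d(R)=(R^n)^{(d)}$. The space $M(R)$ is obtained from $W_d(R)$ by attaching one cell $D^{|J|}\times D^{d-|J|}$ for each choice of a set $J$, of one of the $\beta^{|J|}$ cells of $R^J\setminus\partial R^J$, and of a sphere of $S_J$. This makes $N$ cells of dimension $d$. Each attaching map is the projection to $D^{|J|}$ followed by a characteristic map of $W_d(R)$. It therefore extends over the whole disk as a map into the connected space $W_d(R)$. So the new cells split off as wedge summands.
\end{proof}

\section{Topological complexity}

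For a connected finite polyhedron $Y$, the number $\TC_r(Y)$ is the least $\ell$ such that $Y^r$ can be partitioned into $\ell+1$ Euclidean neighborhood retracts (ENRs), on each of which one can choose continuously a path visiting the $r$ given points in order, at fixed times. We use three standard facts \cite{Fa,Ru,BGRT}. The number $\TC_r(Y)$ is a homotopy invariant. It is at most $r\dim Y$. It is at least the length of any non-zero product of \emph{zero divisors}, that is, of classes in $H^*(Y^r;\Q)$ that vanish on the diagonal.

The timing of the paths below is taken from the motion planners for skeleta and subcomplexes of tori in \cite{Yu,CP,GGY}. What has to be checked is that the additional spheres do not raise the count.

\begin{proof}[Proof of Theorem \ref{tc}]
Let $Y=W\vee S$, where $W=(R^n)^{(d)}$ and $S=\bigvee_NS^d$. For a class $a\in H^1(W;\Q)$, let $a^{(j)}$ be its pullback along the $j$-th projection $Y^r\to Y$ followed by the retraction $Y\to W$. Differences $a^{(j)}-a^{(l)}$ are zero divisors. Their products can be tested in $H^*(W;\Q)^{\otimes r}$, where $H^*(W;\Q)$ is $H^*(R^n;\Q)$ truncated above degree $d$.

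\smallskip\noindent\textbf{Case $\beta\geq2$.} Let $a_i$ and $b_i$ be dual to two different circles of the $i$-th factor of $R^n$. The product of $rd$ zero divisors
$$\prod_{i=1}^d\Bigl((b_i^{(1)}-b_i^{(2)})\prod_{j=2}^r(a_i^{(j)}-a_i^{(1)})\Bigr)$$
contains the basis monomial $\prod_{i\leq d}b_i^{(1)}a_i^{(2)}\cdots a_i^{(r)}$ with coefficient $\pm1$. So the dimensional bound $rd$ is attained.

\smallskip\noindent\textbf{Case $\beta=1$.} Put $\ell=\min\{rd,(r-1)n\}$. Cut the first $\ell$ terms of the sequence $1,\ldots,r,1,\ldots,r,\ldots$ into $n$ consecutive blocks $E_1,\ldots,E_n$, possibly empty, of length at most $r-1$. Choose $p_i\in[r]\setminus E_i$, and let $a_i$ be dual to the $i$-th circle. The product
$$\prod_{i=1}^n\prod_{j\in E_i}(a_i^{(j)}-a_i^{(p_i)})$$
contains $\prod_i\prod_{j\in E_i}a_i^{(j)}$ with coefficient $\pm1$. This is a basis monomial, because each $j$ lies in at most $d$ blocks. Hence $\TC_r(Y)\geq\ell$.

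It remains to prove $\TC_r(Y)\leq(r-1)n$. Identify $R$ with $\mathbb{R}/\mathbb{Z}$, based at $0$. Given $(y^1,\ldots,y^r)\in Y^r$, let $(y^j_1,\ldots,y^j_n)\in W$ be the image of $y^j$ under the retraction. Let $\pi_i$ be the partition of $[r]$ that records the equalities among $y_i^1,\ldots,y_i^r$, and let $U=\{j\colon y^j\notin W\}$. Fixing $\pi_1,\ldots,\pi_n$ and $U$ defines a stratum of $Y^r$. Its \emph{index} is
$$|U|+\sum_{i=1}^n(|\pi_i|-1).$$
A limit point of a stratum lies in that stratum or in one of smaller index. So the union of the strata of a given index is their topological disjoint union. It is semialgebraic in a standard embedding of $Y^r$, hence an ENR. It suffices to show that every stratum has index at most $(r-1)n$ and carries a continuous choice of paths.

Suppose $U\neq\varnothing$. For $j\in U$ we have $y_i^j=0$ for all $i$. Thus $\pi_i$ determines which of $y_i^1,\ldots,y_i^r$ vanish, and $|\pi_i|-1$ is at most the number of those that do not. The index is then at most
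$$|U|+(r-|U|)d\leq1+(r-1)d\leq(r-1)n.$$
On the stratum, each $y^j$ stays in one open cell of $W$, or in the disjoint union of the open $d$-cells of $S$. These sets contract in $Y$ to the base point, which provides the paths.

Suppose $U=\varnothing$. The index is clearly at most $(r-1)n$. Join $y=y^j$ to $y'=y^{j+1}$ in unit time as follows, writing $\|\cdot\|\in[0,1/2]$ for the distance to $0$ in $\mathbb{R}/\mathbb{Z}$. If $y_i=y_i'$, the $i$-th coordinate rests. Otherwise it travels from $y_i$ to $y_i'$ along the positively oriented arc, at constant speed, during the time interval
$$\bigl[\tfrac12-\|y_i\|,\ \tfrac12+\|y_i'\|\bigr],$$
which has positive length. This prescription is continuous on the stratum. Until time $1/2$, all coordinates that vanish at $y$ are still $0$. From time $1/2$ on, all coordinates that vanish at $y'$ are already $0$. So the path stays in $W$, and concatenating these paths finishes the proof.
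\end{proof}

\section{Linear resolutions}

Let $\B$ be any rule of degree $q$. Put $A=\Q[x_v\colon v\in K]$ and $\mathfrak{a}=(x^u\colon u\in\B)$. The ideal $\mathfrak{a}$ has a \emph{linear resolution} if, for every $p$, the module $\Tor_p^A(\mathfrak{a},\Q)$ is concentrated in degree $q+p$. The next result is an analogue for configuration spaces of the Eagon--Reiner criterion \cite{ER}.

\begin{theorem}\label{linear}
Formula (\ref{formula}) holds with rational coefficients for all $X$ and all $n\geq q$ if and only if $\mathfrak{a}$ has a linear resolution.
\end{theorem}
\begin{proof}
By Corollary \ref{homology}, we have to compare linearity with condition (\ref{vanish}).

\smallskip
Assume first that the resolution is linear, and fix $m\geq q$. For an $\N^K$-graded $A$-module $L$, define a chain complex
$$C(L)=\bigoplus_\sigma L_{\eta(\sigma)}\cdot\sigma,\qquad \partial(\lambda\cdot\sigma)=\sum_\tau[\sigma:\tau]\,x^{\eta(\tau)-\eta(\sigma)}\lambda\cdot\tau,$$
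where $\sigma$ runs over the cells of $T^m$ and $\tau$ over their faces of codimension one. The functor $C$ is exact, and $C(A/\mathfrak{a})$ is the rational chain complex of the pair $(T^m,F(m))$. For $0\neq\alpha\in\N^K$ we have
\begin{equation}\label{principal}
H_i\bigl(C(A/(x^\alpha))\bigr)=0\quad\text{for } i\leq m-|\alpha|.
\end{equation}
This is trivial if $|\alpha|>m$. Otherwise it follows from Theorem \ref{star} for the one-element rule $\{\alpha\}$.

Let $L_\bullet\to\mathfrak{a}$ be the minimal $\N^K$-graded free resolution. Each $L_p$ is a sum of modules $A(-\alpha)$ with $|\alpha|=q+p$. Identify each $A(-\alpha)$ with the ideal $(x^\alpha)\subseteq A$. The differentials then become restrictions of matrices with rational entries. So $L_\bullet\to\mathfrak{a}$ is a subcomplex of $A\otimes V_\bullet\to A$, for an augmented complex of vector spaces $V_\bullet\to\Q$. The two complexes agree in all large multidegrees, so the second is exact as well. The quotient is a resolution of $A/\mathfrak{a}$ whose $p$-th term is a sum of modules $A/(x^\alpha)$ with $|\alpha|=q+p$. Apply $C$. By (\ref{principal}), no column of the resulting double complex has homology in total degree at most $m-q$. Hence $H_i(T^m,F(m);\Q)=0$ for $i\leq m-q$, which gives (\ref{vanish}).

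\smallskip
Conversely, assume (\ref{vanish}). The symmetric group on $m$ letters acts on $C_*(F(m);\Q)$, with the usual sign when two edges are exchanged. The coinvariants form the part of internal degree $m$ of the Koszul complex of $\mathfrak{a}$ with respect to the forms $x_v-x_o$, $v\neq o$. Let $H_p$ be the homology of this Koszul complex. Taking coinvariants is exact over $\Q$. So, for $p\geq1$, the module $H_p$ is concentrated in degree $q+p$, while $H_0$ is one-dimensional in each degree greater than $q$.

As a $\Q[x_o]$-module, $H_0$ is generated in degree $q$. Multiplication by $x_o$ therefore maps each degree $m\geq q$ of $H_0$ onto the next, and is injective for $m>q$. It follows that, for every $p\geq0$, both the kernel and the cokernel of $x_o$ on $H_p$ are concentrated in degree $q+p$. Adding $x_o$ to our sequence of forms gives exact sequences
$$0\to H_p/x_oH_p\to\Tor^A_p(\mathfrak{a},\Q)\to\ker(x_o|_{H_{p-1}})(-1)\to0,$$
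so the resolution is linear.
\end{proof}

\section{The rank function}\label{secrank}

It remains to prove Theorem \ref{star}. Recall that a \emph{matching} on a set of cells pairs some of them with faces of codimension one, each cell being used at most once. It is \emph{acyclic} if there is no closed path
\begin{equation}\label{path}
\sigma^0\nearrow\tau^0\searrow\sigma^1\nearrow\tau^1\searrow\cdots\searrow\sigma^\nu=\sigma^0,\qquad\nu\geq1,
\end{equation}
where $\tau^i$ is matched with its face $\sigma^i$, and $\sigma^{i+1}\neq\sigma^i$ is another face of $\tau^i$ of codimension one. We need the following standard form of discrete Morse theory \cite{Fo}.

\begin{lemma}\label{morse}
Let $Y_0$ be a subcomplex of a finite regular complex $Y$. Suppose that the cells outside $Y_0$ carry an acyclic matching whose unmatched cells all have dimension $p$. Then the pair $(Y,Y_0)$ is $(p-1)$-connected.
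\end{lemma}
\begin{proof}
By acyclicity, the face order on these cells has a linear extension in which matched cells are consecutive \cite[Theorem 11.2]{KoBook}. Add the cells to $Y_0$ in that order. A matched pair gives an elementary expansion, and an unmatched cell attaches a $p$-cell.
\end{proof}

Fix $m\geq q$ and a list $u_1,\ldots,u_s$ as in Definition \ref{rule}. For $u\in\N^K$ and $D\subseteq K$, let $\mathcal{L}(u,D)$ be the set of cells $\sigma$ of $T^m$ such that $\eta(\sigma)\geq u$, with equality in every coordinate belonging to $D$.

\begin{definition}
The \emph{rank} of a cell $\sigma$ of $F(m)$ is the least $j$ with $\eta(\sigma)\geq u_j$.
\end{definition}

Rank cannot increase on passing to faces, so the cells of rank at most $j$ form a subcomplex $Y_j$ of $F(m)$.

\begin{lemma}\label{layers}
Put $D_j=\{v\in K\colon u_j+\varepsilon_v\geq u_l\text{ for some }l<j\}$. The set of cells of rank $j$ is $\mathcal{L}(u_j,D_j)$. Moreover, $D_j\neq\varnothing$ for $j\geq2$.
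\end{lemma}
\begin{proof}
Let $\eta(\sigma)\geq u_j$. If the inequality is strict at some $v\in D_j$, then $\eta(\sigma)\geq u_j+\varepsilon_v\geq u_l$ with $l<j$, so the rank is less than $j$. Conversely, suppose that $\eta(\sigma)\geq u_i$ with $i<j$. Shellability provides $v\in D_j$ with $u_i(v)>u_j(v)$, so the inequality $\eta(\sigma)\geq u_j$ is strict at $v$. The last assertion is the case $i=1$ of Definition \ref{rule}.
\end{proof}

\section{The matching}

Fix $u\in\N^K$ and a non-empty set $D\subseteq K$, and write $\mathcal{L}=\mathcal{L}(u,D)$. Call the anchors outside $D$ \emph{free}, and order them arbitrarily. To each free anchor $v$ we assign an edge $f_v$ incident to it. For $v\neq o$, take $f_v=e_v$. If $o$ is free, choose $a\in D$ and take $f_o=e_a$. The edges $f_v$ are pairwise distinct, because $a$ is not free.

For $\sigma\in\mathcal{L}$ and a free anchor $v$, put
$$P_v(\sigma)=\{i\in[m]\colon\sigma_i\in\{v,f_v\}\}.$$
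These sets are pairwise disjoint. When $P_v(\sigma)\neq\varnothing$, let $i_v$ be its largest element.

\begin{definition}
A free anchor $v$ is \emph{active} for $\sigma$ if $P_v(\sigma)\neq\varnothing$ and at least $u(v)$ indices $i\neq i_v$ have $\sigma_i=v$.
\end{definition}

In other words, the quota at $v$ is met without particle $i_v$. If $\sigma$ has an active anchor, let $v$ be the first one. Let $\mu(\sigma)$ be obtained from $\sigma$ by switching the coordinate $i_v$ from $v$ to $f_v$, or from $f_v$ to $v$.

\begin{proposition}\label{matching}
The pairs $\{\sigma,\mu(\sigma)\}$ form a matching on $\mathcal{L}$. Every unmatched cell has dimension $m-|u|$.
\end{proposition}
\begin{proof}
The switch changes the occupancy only at $v$, where it remains at least $u(v)$. So $\mu(\sigma)\in\mathcal{L}$. The switch preserves all the sets $P_w$, and hence all the indices $i_w$. Given these sets, the activity of an anchor does not depend on the values of the coordinates $i_w$. Thus $\sigma$ and $\mu(\sigma)$ have the same active anchors, and $\mu(\mu(\sigma))=\sigma$.

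Suppose that $\sigma$ is unmatched. A free anchor $v$ with $\eta(\sigma)(v)>u(v)$ would be active. Therefore $\eta(\sigma)=u$, and (\ref{dim}) gives the dimension.
\end{proof}

\section{Acyclicity}\label{secacyc}

\begin{proposition}\label{acyclic}
The matching in Proposition \ref{matching} is acyclic.
\end{proposition}
\begin{proof}
Suppose that there is a closed path (\ref{path}) in $\mathcal{L}$. A downward step replaces an edge coordinate by one of its vertices. That vertex is free, since the occupancy on $D$ is constant throughout $\mathcal{L}$. So there are two kinds of downward steps:
\begin{itemize}
\item[(A)] an edge $f_v$ is replaced by $v$;
\item[(B)] the center $o$ is free, and an edge other than $f_o$ is replaced by $o$.
\end{itemize}
Upward steps and steps of kind (A) preserve all the sets $P_v$, whereas a step of kind (B) enlarges $P_o$. Since the path is closed, kind (B) does not occur. Hence the sets $P_v$ and the indices $i_v$ are constant along the path.

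An upward step only changes a coordinate of the form $i_v$. A downward step in any other coordinate could never be undone, so every step changes one of the coordinates $i_v$. It follows that the set of active anchors is constant along the path. If $v$ is the first of them, then all upward steps change the single coordinate $i_v$. The same must then be true of all downward steps. But this forces $\sigma^1=\sigma^0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{star}]
The complex $F(m)$ is non-empty because $m\geq q$. If $m=q$, it is a finite set with $b(q)+1$ points, and we are done. Assume $m>q$.

Choose a chain $0=w_0<w_1<\cdots<w_q=u_1$ with $w_{p+1}=w_p+\varepsilon_{v_p}$. Let $Z_p$ be the subcomplex of $T^m$ on which $\eta\geq w_p$, so that
$$T^m=Z_0\supseteq Z_1\supseteq\cdots\supseteq Z_q=Y_1.$$
For $p<q$, the cells of $Z_p$ outside $Z_{p+1}$ form $\mathcal{L}(w_p,\{v_p\})$. By Lemma \ref{morse} and Propositions \ref{matching} and \ref{acyclic}, the pair $(Z_p,Z_{p+1})$ is $(m-p-1)$-connected. Thus $(T^m,Y_1)$ is $(m-q)$-connected. Since $T^m$ is contractible, $Y_1$ is $(m-q-1)$-connected.

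By Lemma \ref{layers} and the same three results, each pair $(Y_j,Y_{j-1})$ with $j\geq2$ is $(m-q-1)$-connected. Hence $F(m)=Y_s$ is $(m-q-1)$-connected. Having dimension at most $m-q$, it is homotopy equivalent to a wedge of $(m-q)$-spheres. Its Euler characteristic shows that there are $b(m)$ of them.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBCG} A.~Bahri, M.~Bendersky, F.~R.~Cohen and S.~Gitler, The polyhedral product functor: a method of decomposition for moment-angle complexes, arrangements and related spaces, \emph{Adv. Math.} 225 (2010).

\bibitem{BGRT} I.~Basabe, J.~Gonz\'alez, Y.~B.~Rudyak and D.~Tamaki, Higher topological complexity and its symmetrization, \emph{Algebr. Geom. Topol.} 14 (2014).

\bibitem{Br} R.~Brown, \emph{Topology and Groupoids}, BookSurge, 2006.

\bibitem{CP} D.~C.~Cohen and G.~Pruidze, Motion planning in tori, \emph{Bull. Lond. Math. Soc.} 40 (2008).

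\bibitem{ER} J.~A.~Eagon and V.~Reiner, Resolutions of Stanley--Reisner rings and Alexander duality, \emph{J. Pure Appl. Algebra} 130 (1998).

\bibitem{Fa} M.~Farber, Instabilities of robot motion, \emph{Topology Appl.} 140 (2004).

\bibitem{Fo} R.~Forman, Morse theory for cell complexes, \emph{Adv. Math.} 134 (1998).

\bibitem{GGY} J.~Gonz\'alez, B.~Guti\'errez and S.~Yuzvinsky, Higher topological complexity of subcomplexes of products of spheres and related polyhedral product spaces, \emph{Topol. Methods Nonlinear Anal.} 48 (2016).

\bibitem{Hat} A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{HT} J.~Herzog and Y.~Takayama, Resolutions by mapping cones, \emph{Homology Homotopy Appl.} 4 (2002).

\bibitem{HM} T.~I.~Hoekstra-Mendoza, Cup products and the higher topological complexity of configuration spaces of the circle with two anchored points, arXiv:2212.00220.

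\bibitem{IK} K.~Iriye and D.~Kishimoto, Fat-wedge filtration and decomposition of polyhedral products, \emph{Kyoto J. Math.} 59 (2019).

\bibitem{KoBook} D.~N.~Kozlov, \emph{Combinatorial Algebraic Topology}, Springer, 2008.

\bibitem{Ko1} D.~N.~Kozlov, Stirling complexes (with an appendix by R.~Meshulam), arXiv:2309.17142.

\bibitem{Ko2} D.~N.~Kozlov, Configuration spaces of labeled points on a circle with two anchors, arXiv:2309.17148.

\bibitem{Ko3} D.~N.~Kozlov, Homology and Euler characteristic of generalized anchored configuration spaces of graphs, arXiv:2309.17149.

\bibitem{RS} A.~Revelli and S.~Scheirer, Grouped Stirling complexes, arXiv:2602.09884.

\bibitem{Ru} Y.~B.~Rudyak, On higher analogs of topological complexity, \emph{Topology Appl.} 157 (2010).

\bibitem{Yu} S.~Yuzvinsky, Topological complexity of generic hyperplane complements, in \emph{Topology and Robotics}, Contemp. Math. 438, Amer. Math. Soc., 2007.

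\bibitem{ZZ} G.~M.~Ziegler and R.~T.~\v Zivaljevi\'c, Homotopy types of subspace arrangements via diagrams of spaces, \emph{Math. Ann.} 295 (1993).

\end{thebibliography}

\end{document}
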